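\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,mathtools,amsthm,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Anomalous self-similar blow-up for the aggregation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the aggregation equation $u_t=\nabla\cdot(u\nabla K*u)$ in $\R^d$, where $K=|x|^\gamma/\gamma$ and $2-d<\gamma<2$. Computations of Huang and Bertozzi indicate that smooth radial solutions blow up in a self-similar way of the second kind: the exponent is not given by dimensional analysis, and no mass reaches the origin at the blow-up time.

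We prove that, in the whole range, there is exactly one exponent for which a bounded, radially non-increasing profile exists. The profile is unique up to scaling and is of the second kind. We also prove that smooth, compactly supported, radially non-increasing solutions concentrate no mass at the blow-up time. For $\gamma\le 4-d$, all these solutions converge to the profile. This covers every $\gamma\in(0,2)$ in the plane, and the kernel $K=|x|$ in three dimensions. The main tool is the mass function, which solves a nonlocal Hamilton--Jacobi equation that we integrate along characteristics.
\end{abstract}

\section{Introduction}

This paper is about the formation of singularities in the equation
\begin{equation}\label{eq:agg}
u_t=\nabla\cdot(u\,\nabla K*u),\qquad K(x)=\frac{|x|^\gamma}{\gamma},\qquad 2-d<\gamma<2,
\end{equation}
in $\R^d$, $d\ge2$, where $K=\log|x|$ if $\gamma=0$. Equations of this type model swarms and granular media, cf.\ Mogilner and Edelstein-Keshet \cite{ME} and Benedetto, Caglioti and Pulvirenti \cite{BCP}. Finite-time blow-up for kernels such as $K=|x|$ was proved by Bertozzi and Laurent \cite{BL} and by Bertozzi, Carrillo and Laurent \cite{BCL}. An $L^p$ theory is developed in \cite{BLR}. Bertozzi, Garnett and Laurent \cite{BGL} showed that radial monotonicity is preserved in our range of $\gamma$, and continued such solutions as measures past the singularity.

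These results do not describe the singularity itself. Put
\[
\sigma=d+\gamma-2,\qquad \lambda=2-\gamma,\qquad\text{so that}\qquad \sigma+\lambda=d,\quad \Delta K=\sigma|x|^{-\lambda}.
\]
The scaling of \eqref{eq:agg} allows solutions of the form
\begin{equation}\label{eq:ss}
u(t,x)=(T-t)^{-\alpha}\,U\big(x\,(T-t)^{-\beta}\big),\qquad \alpha=1+\sigma\beta,
\end{equation}
for any $\beta$. The mass of the collapsing core is of order $(T-t)^{\lambda\beta-1}$, so conservation of mass would select $\beta=1/\lambda$. Such solutions, called of the first kind, are discussed in \cite{BCL} and by Dong \cite{Dong}.

Huang and Bertozzi \cite{HB1,HB2} found numerically that smooth radial solutions behave differently. They approach \eqref{eq:ss} with an anomalous exponent $\beta>1/\lambda$, and the mass of the core tends to zero. In Barenblatt's terminology \cite{Bar}, this is self-similarity of the second kind. For $K=|x|$ in odd dimensions, Huang, Witelski and Bertozzi \cite{HWB} reduced the profile equation to a system of ODEs and computed $\beta$ by shooting. To our knowledge, neither the existence of the profile, nor its uniqueness, nor the convergence to it has been proved.

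Our starting point is the method of Carrillo, G\'omez-Castro and V\'azquez \cite{CGV} for a repulsive Newtonian equation with nonlinear mobility. They replace a radial density by its mass function, choose a radial coordinate in which the mass solves a simple Hamilton--Jacobi equation, and read the self-similar asymptotics from its characteristics. At the Newtonian endpoint $\sigma=0$ of the aggregation equation, the mass equation is Burgers' equation \cite{BGL,BLL}. For $\sigma>0$ it is nonlocal and the characteristics are not explicit, but we will see that they still carry the necessary information.

\paragraph{Statement of the problem and outline of results.}
We consider
\begin{equation}\tag{P}\label{eq:P}
\begin{dcases}
u_t=\nabla\cdot(u\,\nabla K*u) & (0,T)\times\R^d,\\
u=u_0 & t=0,
\end{dcases}
\end{equation}
where $u_0\in C_c^\infty(\R^d)$ is nonnegative, radial, non-increasing and not identically zero. Here $T$ is the maximal time of smooth existence. We impose no smallness condition, and no non-degeneracy at the origin.

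In Section \ref{sec:mass} we introduce the mass function $m$. In the variable $y=\log|x|$ it solves
\[
m_t=\big(\psi*(e^{-\lambda y}m)\big)\,m_y
\]
for an explicit positive kernel $\psi$.

Section \ref{sec:ss} treats self-similar solutions for all $2-d<\gamma<2$. We show that a profile exists for exactly one $\beta$, that $\beta>1/\lambda$, and that the profiles form a single family $U_\ell(x)=\ell^\sigma U(\ell x)$, $\ell>0$ (Theorem \ref{thm:profile}). Existence follows from a fixed point argument in a class of monotone functions, in the spirit of \cite{HQWW}. Uniqueness follows from the sliding method of \cite{BN}.

In Section \ref{sec:data} we study \eqref{eq:P} along characteristics, again for all $\gamma$. We find the blow-up rate of the velocity gradient at the origin. We also prove that $u(t,x)\le C|x|^{-q}$ up to time $T$ for some $q<d$, so that no mass concentrates (Theorem \ref{thm:rate}).

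The main result is in Section \ref{sec:asymp}. If $\gamma\le4-d$, then for every $u_0$ there is $\ell>0$ such that
\[
(T-t)^\alpha\,u\big(t,(T-t)^\beta x\big)\longrightarrow U_\ell(x)\qquad\text{uniformly in }\R^d\text{ as }t\to T
\]
(Theorem \ref{thm:main}). The proof rests on a quantity $\Theta$, built from the mass function, which is constant on self-similar solutions and obeys a maximum principle. This is a form of stochastic monotonicity \cite{Daley}. We show that $\Theta$ becomes constant by a Harris-type argument, as in \cite{HM}.

We do not prove convergence for $\gamma>4-d$, which includes $K=|x|$ in dimensions $d\ge4$. This and other questions are listed in Section \ref{sec:open}.

\section{Mass function of radial solutions}\label{sec:mass}

We write $c,C$ for positive constants and $f\asymp g$ for $cg\le f\le Cg$. In this section the constants depend only on $d$ and $\gamma$.

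\subsection{A nonlocal equation for the mass}

Let $u\ge0$ be bounded, radial, non-increasing and not identically zero, with $\int|x|^{-\lambda}u<\infty$. By the divergence theorem, $\nabla K*u=a\,x$, where
\begin{equation}\label{eq:a0}
a=\frac1{d|B_r|}\int_{B_r}\Delta K*u,\qquad r=|x|.
\end{equation}
If $u$ has infinite mass we take this as the definition. It amounts to truncating $u$ to large balls and passing to the limit.

For $d'\ge2$ and $0<l<d'$, let $\Gamma(r,\rho)=\int_{B_r}|x-\rho e_1|^{-l}\diff x$, with $B_r\subset\R^{d'}$. This is a continuous function that vanishes as $\rho\to\infty$. For $\rho\ne r$,
\begin{equation}\label{eq:Gamma}
\begin{aligned}
-\partial_\rho\Gamma&=|\mathbb S^{d'-2}|\,r^{d'-1}\int_0^\pi(r^2+\rho^2-2r\rho\cos\phi)^{-l/2}\cos\phi\,\sin^{d'-2}\phi\diff\phi\\
&=l\,|B_r|\,\rho\int_{\mathbb S^{d'+1}}|\rho e_1-r\vartheta|^{-l-2}\diff\vartheta ,
\end{aligned}
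\end{equation}
where $\diff\vartheta$ is the uniform probability measure. The second line follows by integrating by parts in $\phi$. The passage from dimension $d'$ to $d'+2$ is an instance of Bochner's classical relation \cite{SW}.

We use the logarithmic coordinate $y=\log r$ and define
\[
m(y)=\frac{\sigma\lambda}d\int_{B_{e^y}}u\diff x,\qquad n=e^{-\lambda y}m,\qquad
\psi(\tau)=\int_{\mathbb S^{d+1}}|e_1-e^\tau\vartheta|^{-\lambda-2}\diff\vartheta .
\]
By \eqref{eq:a0}, \eqref{eq:Gamma} with $(d',l)=(d,\lambda)$, and Tonelli's theorem, we have $a=\psi*n$. Integrating \eqref{eq:agg} over a ball, we obtain
\begin{equation}\label{eq:HJ}
m_t=a\,m_y,\qquad a=\psi*n .
\end{equation}

\subsection{The kernel}

\begin{lemma}\label{lem:psi}
The function $\psi$ is positive, locally integrable and smooth away from $0$. Moreover:
\begin{enumerate}[(i)]
\item $\psi(\tau)=e^{-(\lambda+2)\tau}\psi(-\tau)$, and $|\psi-1|+|\psi'|\le Ce^{2\tau}$ for $\tau\le-1$. In particular, $\int\psi(\tau)e^{\delta\tau}\diff\tau<\infty$ for $0<\delta<\lambda+2$.
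\item If $\sigma\ge2$, then $\psi$ is non-increasing. If $\sigma\le2$, then $\psi'\ge0$ and $\psi\ge1$ on $(-\infty,0)$, and $\psi'\le-(\lambda+2)\psi$ on $(0,\infty)$.
\item The function $\Phi(\tau)=\sigma\int_0^\infty\psi(\tau+\tau')e^{-\sigma\tau'}\diff\tau'$ decreases from $1$ to $0$. Its derivative $k=-\Phi'$ satisfies $k\ge ce^{2\tau}(1+e^\tau)^{-\lambda-4}$ on $\R$, and $k\le Ce^{2\tau}$ for $\tau\le-1$. Hence $1-\Phi\asymp\min(1,e^{2\tau})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\psi(\tau)$ is the value at radius $e^\tau$ of the potential of the unit sphere of $\R^{d+2}$, for the locally integrable kernel $|x|^{-\lambda-2}$. This potential is radial, smooth off the sphere, and equal to $1$ at the origin. Together with $|e_1-e^\tau\vartheta|=e^\tau|e_1-e^{-\tau}\vartheta|$, this gives (i).

In $\R^{d+2}\setminus\{0\}$ we have $\Delta|x|^{-\lambda-2}=(\lambda+2)(2-\sigma)|x|^{-\lambda-4}$. So the potential is superharmonic in the whole space if $\sigma\ge2$, and subharmonic in the open unit ball if $\sigma\le2$. This and the symmetry in (i) give (ii).

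Finally, $\Phi(\tau)$ is a constant multiple of $\Gamma(1,e^\tau)$ with $(d',l)=(d+2,\lambda+2)$. So (iii) follows from \eqref{eq:Gamma}.
\end{proof}

\subsection{Two probability measures}

We call a positive, locally Lipschitz function $n\in L^1(\R)$ \emph{admissible} if
\[
p:=\lambda+n_y/n\in[0,d].
\]
The function $n$ defined above is admissible, since $p=m_y/m$ is $d$ times the ratio between $u$ and its mean over $B_r$. An admissible function is bounded and tends to $0$ at $\pm\infty$. We set
\[
a_0=\int n,\qquad N=\frac n{a_0},\qquad g=\frac a{a_0}=\psi*N,\qquad \omega=-\frac{a_y}a,
\]
\[
\diff\nu=\frac p\lambda\,N\diff y,\qquad \diff\tilde\nu=\frac{d-p}\sigma\,N\diff y .
\]
Since $N_y=(p-\lambda)N$, both $\nu$ and $\tilde\nu$ are probability measures, and
\begin{equation}\label{eq:Nnu}
N(y)=\lambda\int_{y'<y}e^{-\lambda(y-y')}\diff\nu(y')=\sigma\int_{y'>y}e^{-\sigma(y'-y)}\diff\tilde\nu(y').
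\end{equation}
The second formula gives
\begin{equation}\label{eq:g}
g=\Phi*\tilde\nu,\qquad -g_y=k*\tilde\nu .
\end{equation}
Thus $g$ is $C^1$ and decreases strictly from $1$ to $0$. Also, $a_y+\lambda a=\psi*(pn)\ge0$, so that
\begin{equation}\label{eq:omega}
0<\omega\le\lambda .
\end{equation}

The next estimate is uniform over all admissible functions.

\begin{lemma}\label{lem:gap}
Let $F(y)=\nu((-\infty,y))$ and $G=\int g\diff\nu$. Then $c\le G\le1-c$, and
\[
c\,F(1-F)\le\int_{-\infty}^y(g-G)\diff\nu\le F(1-F)\qquad\text{for all }y.
\]
\end{lemma}

\begin{proof}
Choose $y_1<y_2$ with $F(y_1)=1/3$ and $F(y_2)=2/3$. By $p\le d$ and \eqref{eq:Nnu}, for every $L>0$,
\[
\frac\lambda{3d}\le\int_{y_1}^{y_2}N\le\sigma\int_{y_1}^{y_2}\tilde\nu([y,y+L])\diff y+e^{-\sigma L}.
\]
By \eqref{eq:g}, $-g_y\ge ce^{-2L}\tilde\nu([y,y+L])$. Taking $e^{-\sigma L}=\lambda/(6d)$, we get $g(y_1)-g(y_2)\ge c$. This bounds $G\ge g(y_1)/3$ and $1-G\ge(1-g(y_2))/3$ from below.

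Next,
\[
\int_{-\infty}^y(g-G)\diff\nu=(1-F)\int_{-\infty}^y(g-g(y))\diff\nu+F\int_y^\infty(g(y)-g)\diff\nu .
\]
The right-hand side is at most $F(1-F)$. It is at least
\[
\tfrac13(1-F)\big(g(y_1)-g(y)\big)_++\tfrac13F\big(g(y)-g(y_2)\big)_+\ge\tfrac13F(1-F)\big(g(y_1)-g(y_2)\big).\qedhere
\]
\end{proof}

\section{Self-similar solutions}\label{sec:ss}

\begin{definition}
A \emph{profile} with exponent $\beta\in\R$ is a continuous, radial, non-increasing function $U\ge0$, $U\not\equiv0$, such that $\int|x|^{-\lambda}U<\infty$ and \eqref{eq:ss} solves \eqref{eq:agg} in the sense of distributions for $t<T$.
\end{definition}

\begin{theorem}\label{thm:profile}
Let $2-d<\gamma<2$. There is exactly one exponent $\beta$ for which a profile $U$ exists, and $\beta>1/\lambda$. The profiles are the functions $U_\ell(x)=\ell^\sigma U(\ell x)$, $\ell>0$. They are positive, strictly decreasing and of class $C^1$. Moreover, $\sigma<\alpha/\beta<d$ and
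\[
|x|^{\alpha/\beta}U(x)\longrightarrow c_\infty\in(0,\infty)\qquad\text{as }|x|\to\infty .
\]
\end{theorem}

The proof takes up the rest of this section.

\subsection{The equation for the profile}

Let $m,a,p$ be associated with a profile $U$. For the function \eqref{eq:ss}, equation \eqref{eq:HJ} reads
\[
(\beta-a)\,p=\mu,\qquad \mu:=\lambda\beta-1 .
\]
Letting $y\to-\infty$, we get $d(\beta-a_0)=\mu$. If $\mu=0$, then $a$ is constant near $-\infty$, which is impossible. If $\mu<0$, then $\mu/d<\beta-a<0$, so $p>d$, which is also impossible. Hence $\mu>0$. With $\theta=\beta/\mu$ we arrive at
\begin{equation}\label{eq:sys}
\frac1p=\theta(1-g)+\frac gd,\qquad \theta>\frac1\lambda .
\end{equation}
By a \emph{solution of} \eqref{eq:sys} we mean a pair $(\theta,N)$, where $N$ is an admissible probability density. The other parameters are recovered from
\begin{equation}\label{eq:param}
\beta=\frac\theta{\lambda\theta-1},\qquad a_0=\frac{\theta-1/d}{\lambda\theta-1},\qquad \frac\alpha\beta=d-\frac1\theta .
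\end{equation}

\begin{lemma}\label{lem:tails}
Let $(\theta,N)$ solve \eqref{eq:sys}, and let $\kappa=\lambda-1/\theta$. Then $e^{-\sigma y}N$ and $e^{\kappa y}N$ have finite positive limits at $-\infty$ and $+\infty$, respectively. For $y\le0$ we have $1-g\asymp e^{2y}$ and $|g_y|\le Ce^{2y}$. For $y\ge0$ we have $g\asymp e^{-\kappa y}$. The constants depend on the solution.
\end{lemma}

\begin{proof}
Since $p\to d$ at $-\infty$, we have $N\le Ce^{\sigma y/2}$ for $y\le0$. Also $d-p\le C(1-g)$. By \eqref{eq:g},
\[
1-g(y)\asymp\int\min\big(1,e^{2(y-y')}\big)\diff\tilde\nu(y').
\]
This gives $1-g\ge ce^{2y}$ for $y\le0$. It also shows that a bound $1-g\le Ce^{\epsilon y}$ on $y\le0$, with $\epsilon\ge0$, improves to the same bound with exponent $\min(2,\epsilon+\sigma/4)$. Starting from $\epsilon=0$, we reach $\epsilon=2$ in finitely many steps. Then the density of $\tilde\nu$ is $O(e^{(2+\sigma/2)y})$, and $k*\tilde\nu\le Ce^{2y}$. Since $(\log N)_y-\sigma=p-d$ is integrable at $-\infty$, the first limit exists.

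At $+\infty$ we have $p\to1/\theta$. So $N$, and therefore $g=\psi*N$, decay exponentially. Hence $p-1/\theta$ is integrable, which gives the second limit. Then $g\asymp e^{-\kappa y}$ by Lemma \ref{lem:psi}(i).
\end{proof}

Conversely, let $(\theta,N)$ solve \eqref{eq:sys}. Define $\beta$ and $a_0$ by \eqref{eq:param}, and let $m=a_0e^{\lambda y}N$. Then $(\beta-a)p=\mu$, and the corresponding density $U$ is a constant multiple of $e^{-\sigma y}Np$. By Lemma \ref{lem:tails}, $U$ is a profile with all the properties stated in Theorem \ref{thm:profile}. Translating $N$ corresponds to replacing $U$ by $U_\ell$.

It remains to show that \eqref{eq:sys} has a solution, and that it is unique up to translation.

\subsection{Existence}

\begin{proposition}
Equation \eqref{eq:sys} has a solution.
\end{proposition}

\begin{proof}
Let $L\ge2$ and $\eta>0$. Let $v:\R\to[0,\infty)$ be continuous and non-decreasing, with
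\begin{equation}\label{eq:K}
v(-L)\le\tfrac12,\qquad v(0)=1,\qquad v(1)\ge1+\eta .
\end{equation}
Define
\[
\frac1p=\frac1d+\Big(\frac1\lambda-\frac1d\Big)v,\qquad n(y)=\exp\int_0^y(p-\lambda).
\]
The function $n$ is non-decreasing for $y\le0$ and non-increasing for $y\ge0$, with $n(0)=1$. We have $p-\lambda\ge c$ for $y\le-L$, and $p-\lambda\le-c(\eta)$ for $y\ge1$. Hence $n$ is admissible. Put
\[
\tilde n=(d-p)n=\sigma n-n_y,\qquad H=(1-\Phi)*\tilde n=\sigma a_0(1-g),\qquad \mathcal Tv=H/H(0).
\]

\noindent\textbf{Step 1. Estimates.} Here the constants do not depend on $L$, $\eta$ or $v$. On $[0,1]$ we have $\tilde n\ge\sigma e^{-\lambda}$. The integral $\int_{-\infty}^0\tilde n=\sigma\int_{-\infty}^0n-1$ is nonnegative, and it is at least $\frac\sigma2Ln(-L/2)-1$. Therefore
\[
H(0)\ge c\int_{-\infty}^1\tilde n\ge c\,\big(1+L\,n(-L/2)\big),\qquad H(1)-H(0)\ge c .
\]
Next we use $\tilde n\le dn$, the decay of $n$ for $y\le-L$, and Lemma \ref{lem:psi}(iii). Splitting the integrals at $-L$ and $-L/2$, we find
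\[
H(-L)\le C\big(n(-L/2)+e^{-L}\big),\qquad H(0)\le CL,\qquad 0\le H'=k*\tilde n\le d .
\]
Thus $\mathcal Tv(-L)\le C/L$ and $\mathcal Tv(1)\ge1+c/L$. Also, $\mathcal Tv$ is non-decreasing and $C_0$-Lipschitz, with $C_0=C_0(d,\gamma)$.

\smallskip
\noindent\textbf{Step 2. The fixed point.} Choose $L$ large and then $\eta$ small. Then $\mathcal Tv$ satisfies \eqref{eq:K}. Let $\mathcal K$ be the set of nonnegative, non-decreasing, $C_0$-Lipschitz functions satisfying \eqref{eq:K}. It is nonempty, convex, and compact for locally uniform convergence, and $\mathcal T$ maps it into itself. The functions $n$ decay exponentially, uniformly on $\mathcal K$, so $\mathcal T$ is continuous by dominated convergence.

The Schauder--Tychonoff theorem gives $v=(1-g)/(1-g(0))$. This is \eqref{eq:sys} with
\[
\theta=\frac1d+\frac{1/\lambda-1/d}{1-g(0)}>\frac1\lambda .\qedhere
\]
\end{proof}

\subsection{Uniqueness}

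\begin{proposition}\label{prop:unique}
Let $(\theta_1,N_1)$ and $(\theta_2,N_2)$ solve \eqref{eq:sys}. Then $\theta_1=\theta_2$, and $N_2$ is a translate of $N_1$.
\end{proposition}

\begin{proof}
We may assume $\theta_2\le\theta_1$. Let $\Lambda_i=\log\big(g_i/(1-g_i)\big)$. By Lemma \ref{lem:tails} and \eqref{eq:omega}, $\Lambda_i$ is Lipschitz. It equals $-2y+O(1)$ for $y\le0$ and $-\kappa_iy+O(1)$ for $y\ge0$, where $0<\kappa_2\le\kappa_1$.

\smallskip
\noindent\textbf{Step 1. Sliding.} By these asymptotics, $g_2(\cdot-h)\ge g_1$ for large $h$. The inequality fails for very negative $h$. Translating $N_2$, we may assume that the least $h$ for which it holds is $h=0$.

Then \eqref{eq:sys} gives $p_2\ge p_1$, so $\varrho=N_2/N_1$ is non-decreasing. If $\varrho$ is constant, then $N_1=N_2$ and $\theta_1=\theta_2$. We assume that $\varrho$ is not constant and look for a contradiction.

\smallskip
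\noindent\textbf{Step 2. Strict order.} For fixed $y$, consider the function $y'\mapsto\psi(y-y')-g_1(y)$. It is negative near $-\infty$ and positive near $+\infty$. By Lemma \ref{lem:psi}(ii) and $g_1<1$, it changes sign only once. Its integral against $N_1$ is zero. Therefore, for all $y$ and $\zeta$,
\[
E(y,\zeta):=\int_\zeta^\infty\big(\psi(y-y')-g_1(y)\big)N_1(y')\diff y'
=\int_{-\infty}^\zeta\big(g_1(y)-\psi(y-y')\big)N_1(y')\diff y'>0 .
\]
By Fubini's theorem,
\begin{equation}\label{eq:E}
g_2(y)-g_1(y)=\int E(y,\zeta)\,\varrho'(\zeta)\diff\zeta>0 .
\end{equation}
It follows that $p_2>p_1$ and $\varrho'>0$ everywhere.

\smallskip
\noindent\textbf{Step 3. Behaviour at infinity.} Choose $\zeta_0$ so large that $|\psi(y-y')-1|\le\frac12(1-g_1(y))$ whenever $y\le0$ and $y'\ge\zeta_0$. This is possible because $1-g_1\ge ce^{2y}$. Let $\zeta\in[\zeta_0,\zeta_0+1]$.

The first formula for $E$ gives $E\ge c(1-g_1)$ for $y\le0$. The second gives $E\ge cg_1$ for large $y$, since $\psi(y-y')\le Ce^{-(\lambda+2)y}=o(g_1)$ for $y'\le\zeta$. By \eqref{eq:E} and continuity, $g_2-g_1\ge cg_1(1-g_1)$ on $\R$. Hence $\Lambda_2\ge\Lambda_1+c$.

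Since $\Lambda_2$ is Lipschitz, $g_2(\cdot-h)\ge g_1$ for some $h<0$. This contradicts Step 1.
\end{proof}

This completes the proof of Theorem \ref{thm:profile}.

\section{Radial non-increasing data}\label{sec:data}

From now on $u$ solves \eqref{eq:P}, and constants may depend on $u_0$.

We first recall the local theory, cf.\ \cite{BL,BLR,BGL}. Since $\nabla^2K$ is locally integrable, the velocity has one more derivative than a compactly supported density. The usual iteration along characteristics gives a unique smooth solution, which is radial and continues as long as $\|u(t)\|_\infty$ stays bounded. Its support does not grow, because $a>0$.

The solution also remains non-increasing. Indeed, $u_r$ solves a linear transport equation with source $u\,\partial_r(\Delta K*u)$. By the layer-cake formula and \eqref{eq:Gamma}, $\partial_r(\Delta K*u)$ is the integral of $u_r$ against a nonnegative kernel, whose integral over the support is bounded. Gronwall's lemma then gives $(u_r)_+=0$. In particular, $n(t,\cdot)$ is admissible.

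\begin{theorem}\label{thm:rate}
Let $2-d<\gamma<2$. Then $T<\infty$ and $(\Delta K*u)(t,0)\asymp(T-t)^{-1}$. There is $q<d$ such that
\[
u(t,x)\le C|x|^{-q}\qquad\text{for all }t<T,\ x\neq0 .
\]
In particular, no mass concentrates as $t\to T$.
\end{theorem}

\subsection{Characteristics and rescaled variables}

The characteristics of \eqref{eq:HJ} solve $\dot y=-a$, and $m$ is constant along them. We introduce the time $s$ and the derivative along characteristics by
\[
\diff s=a_0\diff t,\quad s(0)=0,\qquad \D=\partial_s-g\,\partial_y .
\]
Since $n_t=apn$, we have
\begin{equation}\label{eq:adot}
\Big(\frac1{a_0}\Big)_t=-\lambda G,\qquad (\log a_0)_s=\lambda G .
\end{equation}
By Lemma \ref{lem:gap}, $T<\infty$. We have $(\Delta K*u)(t,0)=da_0$, so $\|u(t)\|_\infty=u(t,0)=u_0(0)e^{ds}$. This must be unbounded. Hence $s\to\infty$ and $a_0\to\infty$ as $t\to T$, and \eqref{eq:adot} gives
\begin{equation}\label{eq:typeI}
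a_0\asymp(T-t)^{-1},\qquad a_0\ge ce^{cs}.
\end{equation}

The function $w=e^{-dy}m$ is proportional to the mean of $u$ over $B_r$. Let $w_0=w(t,-\infty)$. We define the position $\xi$ of the core and the rescaled variables by
\[
e^{\sigma\xi}=\frac{a_0}{w_0},\qquad z=y-\xi,\qquad W=\frac w{w_0}\le1,\qquad\text{so that}\qquad N=e^{\sigma z}W .
\]
Then $\xi_s=-b$, where $b=(d-\lambda G)/\sigma=1+\lambda(1-G)/\sigma$. Lemma \ref{lem:gap} gives
\begin{equation}\label{eq:speed}
c\le\D z=b-g\le C,\qquad \D\log W=-d(1-g).
\end{equation}
So every characteristic leaves the core at a definite speed.

The measure $m_y\diff y$ is transported by the flow, and $\diff\nu=e^{-\lambda y}m_y\diff y/(\lambda a_0)$. Therefore $\D F=\lambda\int_{-\infty}^y(g-G)\diff\nu$, and
\begin{equation}\label{eq:logistic}
c\,F(1-F)\le\D F\le\lambda F(1-F).
\end{equation}

\subsection{Uniform estimates}

\begin{lemma}\label{lem:bounds}
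There is $\delta>0$ with the following properties.
\begin{enumerate}[(i)]
\item For $z\le0$ we have $W\ge c$. For fixed $z\le0$, $\liminf_{s\to\infty}W\ge\exp(-Ce^{\delta z})$.
\item $(1-F)+N+g\le Ce^{-\delta z}$ for all $z$ and $s$.
\item For every $Z>0$ there are $c_Z,s_Z>0$ such that $1-F\ge c_Z$ whenever $z\le Z+1$ and $s\ge s_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $\delta<\min(\sigma/2,1,\lambda)$ and decrease it when needed.

(i) The density of $\tilde\nu$ is at most $Ce^{\sigma z}$. Splitting $1-g=(1-\Phi)*\tilde\nu$ at $z'=z/2$, we get $1-g\le C(e^{\sigma z/2}+e^z)\le Ce^{\delta z}$ for $z\le0$. Integrating \eqref{eq:speed} backwards along the characteristic gives
\[
\log W\ge\log W|_{s=0,\,z=z_0}-Ce^{\delta z},\qquad\text{where } z_0\le z-cs .
\]
At $s=0$ the function $W$ is positive and non-increasing, and it tends to $1$ at $-\infty$. This proves (i).

(ii) By \eqref{eq:Nnu}, $F\ge N/\lambda$. So $F\ge c$ at $z=0$, and hence for all $z\ge0$. In that region \eqref{eq:logistic} gives $\D(1-F)\le-c(1-F)$.

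A characteristic with $z>0$ and $F<1$ has either crossed $z=0$ or started inside the support of $u_0$, where $z\le C$. By \eqref{eq:speed}, it has spent a time at least $cz-C$ in $\{z\ge0\}$. Thus $1-F\le Ce^{-\delta z}$. The bound for $N$ follows from \eqref{eq:Nnu}, and the bound for $g$ from Lemma \ref{lem:psi}(i).

(iii) Since $F\le Ce^{\sigma z}$, we have $F\le1/2$ for $z\le-L$, with $L$ fixed. A characteristic with $z\le Z+1$ was in $\{z\le-L\}$ a time $s_Z=(Z+1+L)/c$ earlier. By \eqref{eq:logistic}, $1-F\ge\frac12e^{-\lambda s_Z}$.
\end{proof}

By \eqref{eq:speed} and part (ii), along any piece of a characteristic contained in $\{z\ge Z\}$,
\begin{equation}\label{eq:frozen}
\int a\diff t=\int g\diff s\le Ce^{-\delta Z}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The first assertions were proved in \eqref{eq:adot}--\eqref{eq:typeI}. Since $u\le Ce^{-dy}m$, it is enough to find $\epsilon>0$ such that
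\begin{equation}\label{eq:nomass}
m(t,y)\le Ce^{\epsilon y}\qquad\text{for all }t<T .
\end{equation}
We have $(\log a_0+\lambda\xi)_s=\lambda(G-b)\le-c$. Hence
\begin{equation}\label{eq:coremass}
m=a_0e^{\lambda\xi}e^{dz}W\le Ce^{-cs}e^{dz}.
\end{equation}

Consider the characteristic through $(t,y)$. If it starts in $\{z>0\}$, then $y\ge-C$ by \eqref{eq:frozen}, and \eqref{eq:nomass} holds because the total mass is finite.

Otherwise, let $s_1\le s$ be the last time at which it lies in $\{z\le0\}$, and let $z_1\le0$ be its position at that time. Then $m\le Ce^{-cs_1+dz_1}$ by \eqref{eq:coremass}. By \eqref{eq:frozen},
\[
y\ge\xi(s_1)+z_1-C\ge-Cs_1+z_1-C .
\]
These two bounds give \eqref{eq:nomass}.
\end{proof}

\section{Asymptotic behaviour}\label{sec:asymp}

Throughout this section $\sigma\le2$, that is, $\gamma\le4-d$.

\begin{theorem}\label{thm:main}
Assume that $2-d<\gamma<2$ and $\gamma\le4-d$. Let $u$ solve \eqref{eq:P}, and let $\alpha,\beta,U,c_\infty$ be as in Theorem \ref{thm:profile}. Then there is $\ell>0$ such that
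\begin{equation}\label{eq:conv}
\lim_{t\to T}\ \sup_{x\in\R^d}\big|(T-t)^\alpha u\big(t,(T-t)^\beta x\big)-U_\ell(x)\big|=0 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:final}
|x|^{\alpha/\beta}u(t,x)\longrightarrow\ell^{\sigma-\alpha/\beta}c_\infty\qquad\text{as }|x|\to0\text{ and }|x|(T-t)^{-\beta}\to\infty .
\end{equation}
\end{theorem}

Equation \eqref{eq:sys} says that $1/(pa)$ is an affine function of $1/a$, with slope $\theta$. We will show that the corresponding slope for $u$ tends to a constant.

\subsection{A maximum principle for the slope}

Since $p$ vanishes outside the support, we need a cut-off. Let $m_\infty=m(t,+\infty)$, which does not depend on $t$. Let $\chi=\chi(m)\in[0,1]$ be smooth, with $\chi=1$ for $m\le m_\infty/3$ and $\chi=0$ for $m\ge2m_\infty/3$. We define
\[
h_0=\frac1a,\qquad h_1=\frac\chi{pa},\qquad \Theta=\frac{\partial_yh_1}{\partial_yh_0},\qquad f=\psi*\big((1-\chi)n\big),
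\]
with $h_1=0$ where $\chi=0$. Recall that $n_t=apn\ge0$, and put
\[
A(y,y')=\int_{y'}^\infty\psi(y-\zeta)\,n_t(\zeta)\diff\zeta,\qquad
B(y,y')=\int_{-\infty}^{y'}\psi(y-\zeta)\,n_t(\zeta)\diff\zeta,
\]
\[
j(y,y')=\frac{\omega(y')}{a_0\,a(y')}\times
\begin{dcases}
A+\frac{A_y}{\omega(y)} & y'>y,\\
-B-\frac{B_y}{\omega(y)} & y'<y .
\end{dcases}
\]

\begin{lemma}\label{lem:Theta}
We have $j\ge0$, and
\begin{align}
\D\log\omega&=\int j(y,y')\diff y',\label{eq:Domega}\\
\D\Theta&=\int j(y,y')\big(\Theta(y')-\Theta(y)\big)\diff y'+S,\qquad S=\frac{f+f_y/\omega}{a_0}.\label{eq:DTheta}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1. The sign.} By Lemma \ref{lem:psi}(ii), $A_y\ge0$ for $y'>y$. For $y'<y$, the same lemma and \eqref{eq:omega} give $-B_y\ge(\lambda+2)B\ge\omega(y)B$. Hence $j\ge0$.

\smallskip
\noindent\textbf{Step 2. A linear equation.} Let $\D_t=\partial_t-a\partial_y=a_0\D$, and let
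\[
\mathcal Lh(y)=\frac1{a(y)}\int\psi(y-\zeta)\,n_t(\zeta)\big(h(\zeta)-h(y)\big)\diff\zeta=\frac{\psi*(n_th)-a_th}{a}.
\]
From \eqref{eq:HJ} we get $\D_t\chi=0$ and $\D_tp=a_yp$. Also $\D_ta=a_t-aa_y$. Hence
\[
\D_th_0=\frac{a_y-a_th_0}a,\qquad \D_th_1=-\frac{a_th_1}a .
\]
On the other hand, $\psi*(n_th_0)=\psi*(pn)=a_y+\lambda a$ and $\psi*(n_th_1)=\psi*(\chi n)=a-f$. Therefore
\begin{equation}\label{eq:lin}
\D_th_0=\mathcal Lh_0-\lambda,\qquad \D_th_1=\mathcal Lh_1-1+\frac fa .
\end{equation}

\noindent\textbf{Step 3. Differentiation.} Let $h$ be $h_0$ or $h_1$, and write $h'=\partial_yh$. By Fubini's theorem,
\[
\mathcal Lh(y)=\int_y^\infty\frac{A(y,y')}{a(y)}\,h'(y')\diff y'-\int_{-\infty}^y\frac{B(y,y')}{a(y)}\,h'(y')\diff y' .
\]
The functions $A$ and $B$ are continuous, with $A+B=a_t$. By the monotonicity of $\psi$ on each half-line, $|A_y|$ for $y'>y$ and $|B_y|$ for $y'<y$ are at most $\|n_t\|_\infty\,\psi(y-y')$, which is locally integrable. Moreover, $A=0$ for large $y'$, and $h'=O(e^{2y'})$ at $-\infty$ because $h$ is a smooth radial function of $x$ near the origin. So we may differentiate:
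\[
a\,(\mathcal Lh)_y=a_0\,\omega(y)\int j(y,y')\,\frac{a(y')h'(y')}{\omega(y')}\diff y'-a_th' .
\]
We also have $\D_t(ah')=a\,(\D_th)_y+a_th'$. Now
\[
ah_0'=\omega,\qquad ah_1'=\omega\Theta,\qquad a\,(f/a)_y=f_y+\omega f .
\]
Thus \eqref{eq:lin} gives $\D\omega=\omega\int j$ and $\D(\omega\Theta)=\omega\int j\,\Theta(y')\diff y'+\omega S$. These are \eqref{eq:Domega} and \eqref{eq:DTheta}.
\end{proof}

\begin{remark}
Linearising \eqref{eq:HJ} and dividing the perturbation by $m_t$ gives the equation $\D_th=\mathcal Lh$. Its solutions $1/a+\lambda t$ and $1/(pa)+t$ come from the two scaling symmetries of \eqref{eq:agg}. Constants correspond to shifts of the blow-up time, and differentiation in $y$ removes this unstable direction.
\end{remark}

We write $z'=y'-\xi$ and $V=\max(1,e^{\delta z/2})$.

\begin{lemma}\label{lem:j}
The following estimates hold.
\begin{enumerate}[(i)]
\item $\omega\ge c\min(1,e^{2z})$.
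\item $\Theta$ and $\int j\diff y'$ are bounded on $[0,T']\times\R$ for each $T'<T$.
\item $|S|\le Ce^{-c_0s}$ for some $c_0>0$.
\item $\int j(y,y')\big(V(y')-V(y)\big)_+\diff y'\le C_1$ for all $y$ and $s$.
\item For every $Z>0$ there is $j_Z>0$ such that $j(y,y')\ge j_Z$ if $s\ge s_Z$ and $z\le Z<z'<Z+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $N\le C\min(e^{\sigma z},e^{-\delta z})$, the measure $\tilde\nu$ gives mass at least $1/2$ to a fixed bounded interval in $z$. Hence $\omega\ge k*\tilde\nu\ge ce^{2z}$ for $z\le0$.

The function $pn$ vanishes for large $y$, so
\begin{equation}\label{eq:omegafar}
\omega=\lambda-\frac{\psi*(pn)}a=\lambda+O(e^{-2y})\qquad\text{as }y\to+\infty .
\end{equation}
Thus $\omega\ge c$ on $\{s=0,\ z\ge0\}$. By \eqref{eq:Domega}, $\omega$ is non-decreasing along characteristics. Therefore $\omega\ge c$ on all of $\{z\ge0\}$.

(ii) For $t\le T'$, the functions $a$ and $h_1$ are smooth in $(t,x)$ and radial. So $\partial_yh_1$ and $\D\omega$ are $O(e^{2y})$ as $y\to-\infty$. For large $y$ we have $h_1=0$, and $\D\omega$ is bounded, as one sees by differentiating the formula in \eqref{eq:omegafar}. Since $\Theta=a\,\partial_yh_1/\omega$ and $\int j=\D\omega/\omega$, the claim follows from (i).

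(iii) By \eqref{eq:nomass}, the function $(1-\chi)n$ is supported in a half-line $y\ge y_1$ that does not depend on $t$. Since $p\le d$, this function and its derivative are bounded by $Ce^{-\lambda y}$. Hence $f+|f_y|\le C$. For $y\le y_1-1$ we put the derivative on $\psi$ and get $|f_y|\le Ce^{2y}$. As $z\ge y-\xi(0)$, part (i) gives $|f_y|\le C\omega$. We conclude by \eqref{eq:typeI}.

(iv) Only $z'>\max(z,0)$ contributes. For $\zeta\ge y'$, Lemma \ref{lem:bounds}(ii) gives $n_t(\zeta)\le Ca(y')\,a_0\,e^{-\delta(\zeta-\xi)}$. Hence
\[
A\le Ca(y')\,a_0\,e^{-\delta z'},\qquad A_y\le Ca(y')\,a_0\,e^{-\delta z'}\big(\psi(y-y')-1\big).
\]
By \eqref{eq:omega},
\[
j(y,y')\,V(y')\le Ce^{-\delta z'/2}\Big(1+\frac{\psi(y-y')-1}{\omega(y)}\Big).
\]
If $z\le-1$, the fraction is bounded, by (i) and Lemma \ref{lem:psi}(i). If $z\ge-1$, it is at most $C\psi(y-y')$. In both cases the integral over $z'>\max(z,0)$ is uniformly bounded.

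(v) Since $A_y\ge0$, and $\psi\ge1$ on $(-\infty,0)$, we have
\[
j(y,y')\ge\frac{\omega(y')}{a_0\,a(y')}\int_{y'}^\infty n_t
=\lambda\,\omega(y')\int_{y'}^\infty\frac{g(\zeta)}{g(y')}\diff\nu(\zeta)
\ge c\int_{y'}^\infty e^{-\lambda(\zeta-y')}\diff\nu(\zeta).
\]
The last step uses (i) and \eqref{eq:omega}. By Lemma \ref{lem:bounds}(ii) and (iii), there is $L=L(Z)$ such that $\nu([y',y'+L])\ge c_Z/2$ for $s\ge s_Z$. This proves (v).
\end{proof}

\subsection{The slope becomes constant}

\begin{proposition}\label{prop:Theta}
There are $\theta\in\R$ and $\epsilon>0$ such that $|\Theta-\theta|\le Ce^{-\epsilon s}V$.
\end{proposition}

\begin{proof}
\textbf{Step 1. A barrier for differences.} By \eqref{eq:speed}, there is $c_1>0$ such that $\D V\ge c_1(V-1)$ for almost every time along each characteristic. Let $C_2=2C_1+2c_1+2$. We choose $Z$, $R$ and $\epsilon$, in this order, so that
\[
c_1e^{\delta Z/2}\ge2C_2,\qquad j_ZR\ge C_2,\qquad \epsilon=\min(c_0,\,c_1/2,\,1/R).
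\]
For $s\ge s_Z$ we define
\[
E(y_1,y_2)=\Theta(y_1)-\Theta(y_2),\qquad \overline E(y_1,y_2)=Me^{-\epsilon s}\big(R+V(y_1)+V(y_2)\big),
\]
and $\varphi(s)=\sup_{y_1,y_2}(E-\overline E)_+$. We take $M$ so large that $\varphi(s_Z)=0$ and $2|S|\le Me^{-\epsilon s}$. We claim that $\varphi\equiv0$.

\smallskip
\noindent\textbf{Step 2. Comparison.} Fix a bounded time interval, and let $J$ be a bound for $\int j\diff y'$ on it. Follow two characteristics $y_1(s),y_2(s)$, and consider a time at which $E\ge\overline E$. Write $V_i=V(y_i)$. Put $\iota=j_Z$ if $z_1,z_2\le Z$, and $\iota=0$ otherwise.

By Lemma \ref{lem:j}(v), we can write
\[
j(y_i,y')=\iota\,\mathbf 1_{\{Z<z'<Z+1\}}+j_i(y'),\qquad 0\le j_i\le j(y_i,\cdot).
\]
In the difference of the two equations \eqref{eq:DTheta}, the common part contributes $-\iota E\le-\iota RMe^{-\epsilon s}$. For the remaining parts we use
\begin{align*}
\Theta(y')-\Theta(y_1)&=E(y',y_2)-E(y_1,y_2)\le\varphi+Me^{-\epsilon s}\big(V(y')-V_1\big),\\
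\Theta(y_2)-\Theta(y')&=E(y_1,y')-E(y_1,y_2)\le\varphi+Me^{-\epsilon s}\big(V(y')-V_2\big).
\end{align*}
With Lemma \ref{lem:j}(iv), this gives
\[
\frac{\diff E}{\diff s}\le2J\varphi+Me^{-\epsilon s}\big(2C_1+1-\iota R\big).
\]
On the other hand, by the choice of $\epsilon$,
\[
\frac{\diff\overline E}{\diff s}\ge Me^{-\epsilon s}\Big(\frac{c_1}2(V_1+V_2)-2c_1-1\Big).
\]
For both values of $\iota$ we have $\iota R+\frac{c_1}2(V_1+V_2)\ge C_2$. Hence $\frac{\diff}{\diff s}(E-\overline E)_+\le2J\varphi$ almost everywhere.

Integrating and taking the supremum over all pairs of characteristics, we get $\varphi(s)\le2J\int_{s_Z}^s\varphi$. Since $\varphi$ is locally bounded, Gronwall's lemma proves the claim. Together with Lemma \ref{lem:j}(ii) for $s\le s_Z$, we obtain
\begin{equation}\label{eq:osc}
|\Theta(y_1)-\Theta(y_2)|\le Ce^{-\epsilon s}\big(V(y_1)+V(y_2)\big)\qquad\text{for all }s\ge0 .
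\end{equation}

\noindent\textbf{Step 3. Convergence in time.} Let $\Theta_0(s)$ be the value of $\Theta$ at $z=0$. Follow, for a time at most $1$, the characteristic that passes through $z=0$ at time $s$. Along it, $V\le C$ and $c\le\omega\le\lambda$. By Lemma \ref{lem:Theta}, \eqref{eq:osc} and Lemma \ref{lem:j}(iii)--(iv),
\[
|\D\Theta|\le Ce^{-\epsilon s}\,(1+\D\log\omega).
\]
Integrating and using \eqref{eq:osc} once more, we find $|\Theta_0(s')-\Theta_0(s)|\le Ce^{-\epsilon s}$ for $s\le s'\le s+1$. So $\Theta_0(s)=\theta+O(e^{-\epsilon s})$ for some $\theta$, and \eqref{eq:osc} completes the proof.
\end{proof}

\subsection{Convergence to the profile}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At $y=-\infty$ we have $h_0=1/a_0$ and $h_1=1/(da_0)$. We integrate $\partial_yh_1=\Theta\,\partial_yh_0$ from $-\infty$ and multiply by $a$. Since $h_0$ and $V$ are non-decreasing, Proposition \ref{prop:Theta} gives
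\begin{equation}\label{eq:almost}
\Big|\frac\chi p-\theta(1-g)-\frac gd\Big|\le Ce^{-\epsilon s}V .
\end{equation}

\noindent\textbf{Step 1. The exponents.} We integrate \eqref{eq:almost} against $\nu$. By Lemma \ref{lem:bounds}(ii), $\int V\diff\nu\le C$. As in Lemma \ref{lem:j}(iii), $\int(1-\chi)n\le C$, so
\[
\int\frac\chi p\diff\nu=\frac1\lambda\int\chi N=\frac1\lambda+O(1/a_0).
\]
Decreasing $\epsilon$ if necessary, we obtain
\[
\theta(1-G)+\frac Gd=\frac1\lambda+O(e^{-\epsilon s}).
\]
Since $c\le G\le1-c$ and $\lambda<d$, it follows that $\theta>1/\lambda$ and
\[
G=G_*+O(e^{-\epsilon s}),\qquad G_*=\frac{\theta-1/\lambda}{\theta-1/d}.
\]
The error is integrable in $s$. By \eqref{eq:adot} and $\xi_s=-(d-\lambda G)/\sigma$, the quantities
\[
\log a_0-\lambda G_*s\qquad\text{and}\qquad \xi+\frac{\theta}{\theta-1/d}\,s
\]
have finite limits. Moreover, $1/a_0=\int_t^T\lambda G\diff t'$. Therefore
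\begin{equation}\label{eq:limits}
(T-t)\,a_0\longrightarrow\frac{\theta-1/d}{\lambda\theta-1},\qquad
\xi-\frac\theta{\lambda\theta-1}\log(T-t)\longrightarrow\xi_\infty\in\R .
\end{equation}

\noindent\textbf{Step 2. The shape.} We regard $N$ as a function of $z$. By Lemma \ref{lem:bounds}, the functions $\log N$ are locally bounded and uniformly Lipschitz, and $N$ has uniform exponential tails. So every sequence $s_i\to\infty$ has a subsequence along which $N\to N_*$ uniformly and in $L^1$, where $N_*$ is an admissible probability density. Then $g\to\psi*N_*$ uniformly.

By \eqref{eq:coremass}, $\chi=1$ on any bounded interval in $z$ once $s$ is large. So \eqref{eq:almost} shows that $p$ converges locally uniformly, and that $(\theta,N_*)$ solves \eqref{eq:sys}.

By Lemma \ref{lem:bounds}(i), $e^{-\sigma z}N_*\to1$ as $z\to-\infty$, which fixes the translation. By Proposition \ref{prop:unique}, the pair $(\theta,N_*)$ depends neither on the subsequence nor on $u_0$. Hence the whole family converges. The constants in \eqref{eq:limits} are the values of $a_0$ and $\beta$ given by \eqref{eq:param}.

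\smallskip
\noindent\textbf{Step 3. The density.} Let $\hat u(t,x)=(T-t)^\alpha u(t,(T-t)^\beta x)$. The function $n$ associated with $\hat u$ is
\[
\hat n(t,y)=(T-t)\,n\big(t,y+\beta\log(T-t)\big).
\]
By Steps 1 and 2, it converges to $\frac{\theta-1/d}{\lambda\theta-1}N_*(y-\xi_\infty)$, which is associated with a profile $U_\ell$.

The density is a constant multiple of $e^{-\sigma y}np$, so $\hat u\to U_\ell$ pointwise for $x\ne0$. The convergence also holds at $x=0$, by \eqref{eq:limits} and because $e^{-\sigma z}N$ and $e^{-\sigma z}N_*$ both tend to $1$ at $-\infty$. The functions $\hat u$ are nonnegative and radially non-increasing, while $U_\ell$ is continuous and vanishes at infinity. So the convergence is uniform, which is \eqref{eq:conv}.

\smallskip
\noindent\textbf{Step 4. Outside the core.} Along characteristics, $\D\log r=-g$ and $\D\log u=(d-\omega)g$. By \eqref{eq:frozen}, both $\log r$ and $\log(r^{\alpha/\beta}u)$ vary by at most $Ce^{-\delta Z}$ after the characteristic has reached $z=Z$.

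Fix $Z>0$, and let $r\to0$ and $z\to\infty$. The characteristic through $(t,r)$ eventually does not start in $\{z\ge Z\}$, since those that do stay away from the origin. So it crosses $z=Z$ at a time $t_Z$, and $t_Z\to T$ because $\xi(t_Z)\le\log r+C$. By \eqref{eq:conv} and \eqref{eq:limits}, the value of $r^{\alpha/\beta}u$ at the crossing tends to $\rho^{\alpha/\beta}U_\ell(\rho e_1)$, where $\rho=e^{Z+\xi_\infty}$. Letting $Z\to\infty$ and using Theorem \ref{thm:profile}, we obtain \eqref{eq:final}.
\end{proof}

\begin{remark}
For $K=|x|$ we have $\lambda=1$ and $\sigma=d-1$. In dimensions $2$ and $3$, every solution of \eqref{eq:P} therefore satisfies
\[
\|u(t)\|_\infty\sim C\,(T-t)^{-1-(d-1)\beta},
\]
with an exponent $\beta=\beta(d)>1$ that does not depend on the datum. The singularity left at time $T$ is a multiple of $|x|^{-(d-1)-1/\beta}$, which is locally integrable. This is the behaviour observed in \cite{HB1}.
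\end{remark}

\section{Extensions and open problems}\label{sec:open}

\begin{enumerate}
\item Does Theorem \ref{thm:main} hold for $4-d<\gamma<2$? Theorems \ref{thm:profile} and \ref{thm:rate} cover this range. However, $\psi$ is then decreasing on $(-\infty,0)$, and our proof that $j\ge0$ fails.
\item We have not considered non-radial perturbations, or radial data that are not monotone.
\item Solutions continue past $T$ as measures \cite{BGL}. Scaling and \eqref{eq:final} suggest that the atom at the origin grows like $(t-T)^{\lambda\beta-1}$. It would be interesting to prove this.
\item How does $\beta$ depend on $d$ and $\gamma$? Numerical and formal results can be found in \cite{HB1,HB2,HWB}.
\end{enumerate}

\end{document}
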